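# Polyharmonic functions of finite and infinite order on symmetric spaces: boundary representation with sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Picardello, Salvatori and Woess represented the polyharmonic functions of finite order on the Poincaré disk by analytic functionals on the circle. We extend their theorem to every Riemannian symmetric space of noncompact type and every ideal of finite codimension of invariant differential operators. We determine, up to an additive constant, the radius of the ball on which a solution controls a given norm of its boundary data. We also extend the representation to infinite order and to functions with compact spectrum, and determine when it is unique.

## 1. Introduction

### Notation

Let $X=G/K$ be a Riemannian symmetric space of noncompact type and rank $\ell$. Here $G$ is the identity component of the isometry group, and $o=eK$. Write the Iwasawa decomposition as $g\in Ke^{H(g)}N$ with $H(g)\in\mathfrak a$. Let $W$ be the Weyl group, $\rho$ the half-sum of the positive roots with multiplicities, and $B=K/M$ the Furstenberg boundary. For $\lambda\in\mathfrak a_{\mathbb C}^*$ put
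$$A(gK,kM)=-H(g^{-1}k),\qquad e_\lambda(x,b)=e^{(\lambda+\rho)(A(x,b))},\qquad P_\lambda\nu(x)=\int_Be_\lambda(x,b)\,d\nu(b).$$

Let $\mathbb D$ be the algebra of invariant differential operators on $X$. The Harish-Chandra isomorphism $\gamma:\mathbb D\to S(\mathfrak a)^W$ satisfies $De_\lambda=\gamma(D)(\lambda)e_\lambda$. Let $\mathfrak m_\lambda\subset\mathbb D$ be the corresponding maximal ideal, and $\mathcal E_\lambda$ the joint eigenspace.

Call $\lambda$ *regular* if its stabiliser $W_\lambda$ is trivial, and *simple* if $P_\lambda$ is injective on $K$-finite functions. Every $\lambda$ with dominant real part is simple. Fix a set $\Lambda$ consisting of one simple point from each $W$-orbit.

On the Poincaré disk, $A=\log P=-\mathfrak h$, where $P$ is the Poisson kernel and $\mathfrak h$ the Busemann function. There $\rho=\frac12$, $\mathbb D=\mathbb C[\Delta]$ and $\gamma(\Delta)(s)=s^2-\frac14$.

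Let $\Pi_L$ be the projection onto the $K$-types on which the bi-invariant Laplacian satisfies $-\Delta_K\le L^2$. We write $\|\cdot\|$ for the norm of $L^2(K)\supset L^2(B)$, and $\|f\|_{X_R}$ for the $L^2$ norm on the ball $X_R$ of radius $R$ about $o$. The space $\mathcal A'(B)$ of analytic functionals consists of the formal Fourier series $\nu$ such that
$$[\nu]_\varepsilon:=\sup_{L\ge1}e^{-\varepsilon L}\|\Pi_L\nu\|<\infty\quad\text{for every }\varepsilon>0$$
(see [Se]).

### Previous results

* Picardello, Salvatori and Woess [PSW, Theorem 1.1] proved the following on the disk, for $\operatorname{Re}s\ge0$. Every solution of $(\Delta-s^2+\frac14)^nf=0$ is uniquely $\sum_{j<n}\int\mathfrak h^jP^{s+1/2}d\nu_j$ with $\nu_j\in\mathcal A'(B)$. When $s=0$, $\mathfrak h^{2j}$ replaces $\mathfrak h^j$.
* For simple $\lambda$, the map $P_\lambda:\mathcal A'(B)\to\mathcal E_\lambda$ is bijective. This is due to Helgason [H1] in rank one and to Kashiwara, Kowata, Minemura, Okamoto, Oshima and Tanaka [K+] in general.
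* Schmid's theory [Sc] describes more general solution spaces abstractly, as spaces of hyperfunction vectors; see also [BO]. Non-unique representations of Ehrenpreis type are studied in [OSW].
* The best quantitative result for general $X$ that I know is due to Gimperlein, Krötz, Kuit and Schlichtkrull [GKKS, Theorem 1.2]. In dual form, it bounds $[\nu]_\varepsilon$ by $P_\lambda\nu$ on $X_R$ when $(\log R)^2/R^2<c\varepsilon$. This requires $R$ of order $\varepsilon^{-1/2}\log(1/\varepsilon)$. They pose the optimal relation between $R$ and $\varepsilon$ as an open problem, for general Harish-Chandra modules.

### New results

Let $\mathcal K$ be the space of finite sums $\sum_{\lambda\in\Lambda}q_\lambda e^\lambda$, where $q_\lambda$ is a $W_\lambda$-invariant polynomial function on $\mathfrak a$. Each $D\in\mathbb D$ acts on $\mathcal K$ as the constant coefficient operator $\gamma(D)$. For an ideal $I\subset\mathbb D$, let $\mathcal K_I\subset\mathcal K$ and $\mathcal E_I\subset C^\infty(X)$ be the subspaces annihilated by $I$. For $p\in\mathcal K$ put
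$$P[p,\nu](x)=\int_Bp(A(x,b))\,e^{\rho(A(x,b))}\,d\nu(b).$$

**Theorem A.** *Let $I$ have finite codimension $d\ge1$. Then $\dim\mathcal K_I=d$. If $p_1,\dots,p_d$ is a basis of $\mathcal K_I$, then*
$$(\nu_1,\dots,\nu_d)\longmapsto f=\sum_{j=1}^dP[p_j,\nu_j]$$
*is a bijection from $\mathcal A'(B)^d$ onto $\mathcal E_I$.*

On the disk, take $I=\mathfrak m_s^n$. A basis of $\mathcal K_I$ is $(a^je^{sa})_{j<n}$ if $s\ne0$, and $(a^{2j})_{j<n}$ if $s=0$. This case is exactly [PSW, Theorem 1.1].

Define $H_0\in\mathfrak a$ by $\alpha(H_0)=1$ for all simple roots $\alpha$, and let $\kappa=|H_0|$. On the disk, $\kappa=1$.

**Theorem B.** *In the setting of Theorem A there are constants $C,c>0$ with the following properties.*

*(i) For all $f\in\mathcal E_I$, $L\ge1$ and $R\ge\kappa+1$,*
$$\sum_j\|\Pi_L\nu_j\|\le C\exp\big(CR+CLe^{-R/\kappa}\big)\,\|f\|_{X_R}.$$

*(ii) Let $R,\varepsilon>0$. If some $C'$ satisfies $\sum_j[\nu_j]_\varepsilon\le C'\|f\|_{X_R}$ for all $f\in\mathcal E_I$, then $\varepsilon\ge ce^{-R/\kappa}$.*

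Thus the optimal radius is
$$R(\varepsilon)=\kappa\log(1/\varepsilon)+O(1)\qquad(\varepsilon\to0).$$
Already for eigenfunctions, this replaces the power bound of [GKKS] by a logarithmic bound with the exact leading constant.

For infinite order, choose free generators $\mathbf D=(D_1,\dots,D_\ell)$ of $\mathbb D$. Then $\pi=(\gamma(D_1),\dots,\gamma(D_\ell)):\mathfrak a_{\mathbb C}^*\to\mathbb C^\ell$ is the quotient map by $W$. For compact $\Sigma\subset\mathbb C^\ell$, let $\mathcal E(\Sigma)$ consist of the smooth $f$ such that, for every $R$ and every bounded neighbourhood $V$ of $\Sigma$,
$$\|q(\mathbf D)f\|_{X_R}\le C_{R,V}\sup_V|q|\qquad\text{for all polynomials }q.$$
In rank one, the union of these spaces consists of all $f$ with $\|\Delta^jf\|_{X_R}\le C_Ra^j$ for some $a$ independent of $R$.

**Theorem C.** *Let $\Sigma$ be compact and polynomially convex. Let $\Omega$ be a relatively open and closed subset of $\pi^{-1}(\Sigma)$ that contains a simple point of each fibre over $\Sigma$; for example, $\Omega=\pi^{-1}(\Sigma)$. Then*
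$$P\nu(x)=\int_{\Omega\times B}e_\lambda(x,b)\,d\nu(\lambda,b)$$
*maps the analytic functionals on $\Omega\times B$ onto $\mathcal E(\Sigma)$. It is injective if and only if $\pi|_\Omega$ is injective and every point of $\Omega$ is regular.*

**Theorem D.** *(i) Let $\lambda$ be simple, and fix linear coordinates on $\mathfrak a$. A smooth function $f$ satisfies*
$$\|(\mathbf D-\pi(\lambda))^mf\|_{X_R}^{1/|m|}\to0\quad(|m|\to\infty)\qquad\text{for every }R\tag{1}$$
*if and only if*
$$f(x)=\sum_{m\in\mathbb N_0^\ell}\frac1{m!}\int_BA(x,b)^me_\lambda(x,b)\,d\nu_m(b),\qquad[\nu_m]_\varepsilon^{1/|m|}\to0\ \text{ for every }\varepsilon>0.\tag{2}$$
*The expansion is unique exactly when $\lambda$ is regular.*

*(ii) On the disk with $s=0$, some $f$ satisfying (1) has no expansion (2) using only even $m$.*

So the theorem of [PSW] extends to infinite order at every eigenvalue other than $-\frac14$. At $-\frac14$, its even kernels no longer suffice.

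In rank at least two, the single equation $(\Delta-\zeta)^nf=0$ defines an ideal of infinite codimension. We treat only those of its solutions that lie in some $\mathcal E(\Sigma)$.

### Method

The main step is Proposition 1, a quantitative inversion of $P_\lambda$ that is holomorphic in $\lambda$. We do not use [K+], and so we also obtain a short proof of that theorem.

Several ideas are borrowed. Proving surjectivity by estimates on $K$-types goes back to [H1]; compare [Sc]. The radial differential system is in the tradition of Harish-Chandra and [CM]. Shifting $\lambda$ by a finite-dimensional representation is a standard device, also used in [GKKS]. The induction in §4 adapts that of [PSW].

## 2. Standard facts

Put $a_t=\exp(tH_0)$, so that $d(o,a_to)=\kappa t$. Put $\mathcal V_L=\Pi_LL^2(K)$, $\mathcal B_L=\Pi_LL^2(B)$ and $\mathcal B=\bigcup_L\mathcal B_L$. For $Z\in\mathfrak k$, the right derivative $\partial_Z$ has norm at most $|Z|L$ on $\mathcal V_L$. Also $\mathcal B_L\mathcal B_{L'}\subset\mathcal B_{L+L'}$. We use
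$$|A(x,b)|\le d(o,x),\qquad A(gy,b)=A(go,b)+A(y,g^{-1}b).\tag{3}$$

Let $\mathcal M=U(\mathfrak g)/U(\mathfrak g)\mathfrak k$, with complex coefficients and degree filtration $(\mathcal M_n)$. Its elements act by right differentiation, as maps $C^\infty(X)\to C^\infty(G)$. We use three classical results.

**(F1)** (Kostant–Rallis [KR]; see [H3, Ch. III].) There is a $K$-submodule $\mathcal H\subset\mathcal M$, isomorphic to $\mathcal B$, such that composition $\mathcal H\otimes\mathbb D\to\mathcal M$ is bijective.

**(F2)** (Kostant, Helgason; see [H3, Chs. II–III].) The non-simple parameters form a locally finite union of hyperplanes. None of them has dominant real part.

**(F3)** (Harish-Chandra, Gindikin–Karpelevich; see [H2, Ch. IV, §6].) Let $\varphi_\lambda=P_\lambda1$. If $\operatorname{Re}\lambda$ is strictly dominant, then
$$e^{-t(\lambda-\rho)(H_0)}\varphi_\lambda(a_to)\to\mathbf c(\lambda)\ne0\qquad(t\to\infty).$$

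The limit in (F3) is locally uniform by Vitali's theorem. Indeed, the left side is dominated by its value at $\operatorname{Re}\lambda$, which is a convex function of $\operatorname{Re}\lambda$.

Put $\mathcal H_L=\Pi_L\mathcal H$, and for $u\in\mathcal H$ define
$$Jf(u)=(uf)(e),\qquad Q_\lambda u(b)=\big(u\,e_\lambda(\cdot,b)\big)(e).$$
The map $Q_\lambda$ is $K$-equivariant. It restricts to a map $\mathcal H_L\to\mathcal B_L$ between spaces of equal finite dimension, polynomial in $\lambda$. Moreover
$$J(P_\lambda\phi)(u)=\int_B\phi\,Q_\lambda u\,db.\tag{4}$$

An element $f$ of $\mathcal E_\lambda$ is real analytic, so by (F1) it is determined by $Jf$. For simple $\lambda$, the maps
$$\mathcal B_L\xrightarrow{\ P_\lambda\ }\Pi_L\mathcal E_\lambda\xrightarrow{\ J\ }\mathcal H_L^*\tag{5}$$
are therefore injective. By dimension both are bijective, and so is $Q_\lambda$.

## 3. Quantitative inversion

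**Proposition 1.** *Let $U\subset\mathfrak a_{\mathbb C}^*$ be bounded and open. There exist a constant $C$, a polynomial $\beta$ that vanishes at no simple parameter, and $v_1,\dots,v_r\in\mathcal M$ with the following property. Put*
$$\operatorname{Tr}_tf=\big(k\mapsto(v_if)(ka_t)\big)_{i\le r}.$$
*For all $L,t\ge1$ there are linear maps $S_\lambda:L^2(K)^r\to\mathcal B_L$, holomorphic in $\lambda\in U$, such that*
$$S_\lambda\operatorname{Tr}_tP_\lambda\phi=\beta(\lambda)\phi\quad(\phi\in\mathcal B_L),\qquad\|S_\lambda\|\le C\exp(Ct+CLe^{-t}).$$

We propagate the data from time $t$ to time about $\log L$, where the Poisson transform is close to a scalar. Throughout the proof, constants are independent of $L$, of $t$, and of $\lambda$ in the compact set under consideration.

### Step 1. Propagation

Choose homogeneous generators $u_1=1,\dots,u_{|W|}$ of $S(\mathfrak a)$ as an $S(\mathfrak a)^W$-module, of degrees $d_j$. For $f\in\Pi_L\mathcal E_\lambda$ and $u\in\mathcal M$, define $F_u(t)\in\mathcal V_L$ by $F_u(t)(k)=(uf)(ka_t)$. Put
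$$\omega(t)=1+Le^{-t}.$$

We claim that for $u\in\mathcal M_n$ there are operators $\Gamma_{u,j}(t,\lambda)$ on $\mathcal V_L$, independent of $f$, with
$$F_u=\sum_j\Gamma_{u,j}F_{u_j},\qquad\|\Gamma_{u,j}\|\le C_u\,\omega^{n-d_j}\qquad(t\ge1).\tag{6}$$
They are continuous in $t$ and polynomial in $\lambda$.

Let $\theta$ be the Cartan involution, $\mathfrak g=\mathfrak k\oplus\mathfrak p$, and $\bar{\mathfrak n}=\theta\mathfrak n$. We have $\operatorname{gr}\mathcal M=S(\mathfrak p)$, and $\bar{\mathfrak n}$ projects onto $\mathfrak a^\perp\subset\mathfrak p$. Modulo $\mathfrak a^\perp$, the symbols of $\mathbb D$ give all of $S(\mathfrak a)^W$, by Chevalley's restriction theorem. Hence
$$\mathcal M_n\subset\bar{\mathfrak n}\mathcal M_{n-1}+\sum_{d_j\le n}u_j\mathbb D+\mathcal M_{n-1}.$$

We prove (6) by induction on $n$. It is immediate for the last two summands, because $\omega\ge1$ and $\mathbb D$ acts on $f$ by scalars.

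For the first summand, let $Y\in\mathfrak g_{-\alpha}$ with $\alpha>0$, and let $u\in\mathcal M_{n-1}$. Put $Z=Y+\theta Y\in\mathfrak k$ and $h=\alpha(H_0)\ge1$. Then $\operatorname{Ad}(a_t^{-1})Z=2\sinh(ht)Y+e^{-ht}Z$, so
$$F_{Yu}=\frac{\partial_ZF_u-e^{-ht}F_{Zu}}{2\sinh(ht)}.$$
Here $Zu\in\mathcal M_{n-1}$ and $(1+L)/\sinh(ht)\le C\omega$. This proves (6).

Since $F_{u_i}'=F_{H_0u_i}$, the vector $(F_{u_i})$ solves the linear system
$$y_i'=\sum_j\Gamma_{H_0u_i,j}\,y_j,\qquad\|\Gamma_{H_0u_i,j}\|\le C\omega^{1+d_i-d_j}.$$
For any solution $y$, put $\tilde y_i=\omega^{-d_i}y_i$. As $|\omega'|\le\omega$, we get $\|\tilde y'\|\le C\omega\|\tilde y\|$.

For $T\ge t\ge1$, let $E_\lambda(T,t)$ be the map $y(t)\mapsto y_1(T)$. It is entire in $\lambda$. Since $d_1=0$, Gronwall's inequality gives
$$\|E_\lambda(T,t)\|\le\exp\big(C(T-t)+CLe^{-t}\big).\tag{7}$$

### Step 2. Parameters deep in the chamber

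Give the real representation $\mathsf V=(\bigwedge^{\dim\mathfrak n}\mathfrak g)^{\otimes2}$ its usual inner product, for which $K$ acts orthogonally and $\mathfrak a$ symmetrically. Let $v$ be a unit vector in the line $(\bigwedge^{\dim\mathfrak n}\mathfrak n)^{\otimes2}$. It is fixed by $MN$ and has weight $\mu=4\rho$, so $|gv|=e^{\mu(H(g))}$. The eigenvalues of $H_0$ on $v^\perp$ are at most $\mu(H_0)-1$.

The stabiliser of $\mathbb Rv$ in $K$ is $M$, so $kM\mapsto\mathbb Rkv$ embeds $B$ in projective space. Writing $(kv)^\perp$ for the component orthogonal to $v$, we obtain
$$\operatorname{dist}(k,M)\le C|(kv)^\perp|\le Ce^{T\mu(H_0)-T}|a_T^{-1}kv|=Ce^{T\mu(H_0)-T}e^{-\mu(A(a_To,kM))}.\tag{8}$$

Let $\lambda$ range over a compact set on which $\operatorname{Re}\lambda-\mu$ is strictly dominant. Consider the operator on $\mathcal B_L$ given by
$$P_\lambda^T\phi(k)=P_\lambda\phi(ka_To)=\int_Ke_\lambda(a_To,k'M)\,\phi(kk')\,dk'.$$
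For $\phi\in\mathcal B_L$ we have $\|\phi(\cdot\,k')-\phi\|\le L\operatorname{dist}(k',M)\|\phi\|$. By (8) and (F3),
$$\|P_\lambda^T-\varphi_\lambda(a_To)\,\mathrm{id}\|\le CLe^{T\mu(H_0)-T}\varphi_{\operatorname{Re}\lambda-\mu}(a_To)\le CLe^{-T}e^{T(\operatorname{Re}\lambda-\rho)(H_0)}.$$
By (F3) again, $|\varphi_\lambda(a_To)|\ge c\,e^{T(\operatorname{Re}\lambda-\rho)(H_0)}\ge c$ for large $T$. So there is $C_1$ such that $P_\lambda^T$ is invertible, with $\|(P_\lambda^T)^{-1}\|\le C$, whenever $e^T\ge C_1L$.

Take $T=\max(t,\log(C_1L))$. Then $T-t\le C_1Le^{-t}$. Compose $\Pi_L$, $E_\lambda(T,t)$, the orthogonal projection onto $\mathcal B_L$, and $(P_\lambda^T)^{-1}$, in that order. The resulting map is holomorphic in $\lambda$, and by (7) its norm is at most $C\exp(CLe^{-t})$. It recovers each $\phi\in\mathcal B_L$ from the functions $k\mapsto(u_jP_\lambda\phi)(ka_t)$.

### Step 3. General parameters

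Choose an integer $q\ge1$ such that $\operatorname{Re}\lambda+(q-1)\mu$ is strictly dominant on $\overline U$. Let $(\xi_i)$ be an orthonormal basis of $\mathsf V^{\otimes q}$, and put
$$h_i(kM)=\langle kv^{\otimes q},\xi_i\rangle.$$
Then $\sum_ih_i^2=1$, and all the $h_i$ lie in some $\mathcal B_{L_0}$.

Let $\beta(\lambda)$ be the determinant of $Q_\lambda:\mathcal H_{L_0}\to\mathcal B_{L_0}$ in fixed bases. It is nonzero at simple parameters. Cramer's rule gives $x_j(\lambda)\in\mathcal H_{L_0}$, polynomial in $\lambda$, with $Q_\lambda x_j(\lambda)=\beta(\lambda)h_j$. By (3),
$$\big(x_j(\lambda)e_\lambda(\cdot,b)\big)(g)=\beta(\lambda)\,e_\lambda(go,b)\,h_j(g^{-1}b).$$
For $b=kM$, the Iwasawa decomposition of $g^{-1}k$ gives
$$\sum_jh_j(g^{-1}b)\,\xi_j=e^{q\mu(A(go,b))}g^{-1}kv^{\otimes q}.$$
Apply $g$ to the last identity and pair with $\xi_i$. Combining the result with the preceding identity and integrating against $\phi$, we obtain
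$$\beta(\lambda)\,P_{\lambda+q\mu}(h_i\phi)(go)=\sum_j\langle g\xi_j,\xi_i\rangle\,\big(x_j(\lambda)P_\lambda\phi\big)(g).\tag{9}$$

Let $v_1,\dots,v_r$ span the products $ux$, where $x\in\mathcal H_{L_0}$ and $u\in S(\mathfrak a)$ has degree at most $\max_jd_j$. Apply $u_1,\dots,u_{|W|}$ to (9) and evaluate at $g=ka_t$. By Leibniz's rule, the data required in Step 2 for $\beta(\lambda)P_{\lambda+q\mu}(h_i\phi)$ are linear combinations of the components of $\operatorname{Tr}_tP_\lambda\phi$. The coefficients are polynomial in $\lambda$ and bounded by $Ce^{Ct}$, uniformly in $k$.

Step 2, at parameter $\lambda+q\mu$ and level $L+L_0$, now recovers $\beta(\lambda)h_i\phi$. Multiply by $h_i$, sum over $i$, and apply $\Pi_L$. The composite map is $S_\lambda$. It is holomorphic and satisfies the stated bound. ∎

## 4. Proof of Theorems A and B(i)

**The dimension.** Averaging over $W$ is a $\mathbb D$-linear bijection from $\mathcal K$ onto the $W$-invariant exponential polynomials on $\mathfrak a$. The ideal $\tilde I=\gamma(I)S(\mathfrak a)$ has finite codimension. The solutions of this constant coefficient system are exponential polynomials, and they form the dual of $S(\mathfrak a)/\tilde I$. Taking $W$-invariants gives
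$$\dim\mathcal K_I=\dim(S(\mathfrak a)/\tilde I)^W=\dim\mathbb D/I.$$

Differentiating $De_\lambda=\gamma(D)(\lambda)e_\lambda$ in $\lambda$, and using $K$-invariance of $A$, gives
$$DP[p,\nu]=P[Dp,\nu],\qquad\Pi_LP[p,\nu]=P[p,\Pi_L\nu].\tag{10}$$
In particular, the map of Theorem A takes values in $\mathcal E_I$.

**A fixed level.** We show by induction on $d$ that every $f\in\Pi_L\mathcal E_I$ is uniquely $\sum_jP[p_j,\phi_j]$ with $\phi_j\in\mathcal B_L$, and that
$$\sum_j\|\phi_j\|\le C\exp(Ct+CLe^{-t})\,\|f\|_{X_{\kappa t+1}}\qquad(L,t\ge1).\tag{11}$$
The assertion is independent of the choice of basis, and it is trivial for $d=0$.

A minimal nonzero ideal of $\mathbb D/I$ is one-dimensional. So there are $D_0\notin I$ and $\lambda\in\Lambda$ with $\mathfrak m_\lambda D_0\subset I$, and $I'=I+\mathbb CD_0$ is an ideal of codimension $d-1$.

The map $D_0:\mathcal K_I\to\mathcal K_{\mathfrak m_\lambda}=\mathbb Ce^\lambda$ has kernel $\mathcal K_{I'}$, so it is onto by the dimension formula. Choose $p_1$ with $D_0p_1=e^\lambda$, and let $p_2,\dots,p_d$ be a basis of $\mathcal K_{I'}$.

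By (5), $D_0f=P_\lambda\phi_1$ for a unique $\phi_1\in\mathcal B_L$. By (10), this is the only possible first coefficient.

The ideal $I$ contains a monic polynomial in $\Delta$. Interior elliptic estimates and homogeneity of $X$ therefore give
$$\|\operatorname{Tr}_tD_0f\|\le C\|f\|_{X_{\kappa t+1}}.$$
Since $\beta(\lambda)\ne0$, Proposition 1 gives the bound (11) for $\phi_1$.

The function $f-P[p_1,\phi_1]$ lies in $\Pi_L\mathcal E_{I'}$. By (3) and the exponential bound on the volume of balls,
$$\|P[p_1,\phi_1]\|_{X_{\kappa t+1}}\le Ce^{Ct}\|\phi_1\|.$$
The induction hypothesis now gives the remaining coefficients, their uniqueness, and (11) with a larger $C$.

**All levels.** Let $f\in\mathcal E_I$, and apply the above to each $\Pi_Lf$. By uniqueness and (10), the coefficients are the truncations $\Pi_L\nu_j$ of formal Fourier series $\nu_j$.

Since $\|\Pi_Lf\|_{X_R}\le\|f\|_{X_R}$, inequality (11) with $R=\kappa t+1$ is Theorem B(i). As $R$ is arbitrary, $[\nu_j]_\varepsilon<\infty$ for every $\varepsilon>0$, so $\nu_j\in\mathcal A'(B)$.

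The functions $f$ and $\sum_jP[p_j,\nu_j]$ have the same image under every $\Pi_L$, so they are equal. Uniqueness follows from uniqueness at each level. ∎

## 5. Proof of Theorem B(ii)

Choose $\lambda\in\Lambda$ with $I\subset\mathfrak m_\lambda$. The hypothesis gives
$$[\nu]_\varepsilon\le C''\|P_\lambda\nu\|_{X_R}\qquad(\nu\in\mathcal A'(B)).\tag{12}$$
We test (12) on oscillating functions modelled on Whittaker vectors. Throughout, $R$ is fixed and $L\to\infty$.

Identify $\bar N=\theta N$ with an open dense subset of $B$. We use the standard facts [H2, Ch. I, §5 and Ch. IV, §6]
$$db=e^{-2\rho(H(\bar n))}d\bar n,\qquad A(go,\bar n)=H(\bar n)-H(g^{-1}\bar n),\qquad\rho(H(\bar n))\ge c|H(\bar n)|.$$

There is $\delta>0$, depending only on $X$, with the following property:

$(*)$ For $g\in G$ and $Y\in\mathfrak g$ with $|Y|\le1$, the function $s\mapsto H(e^{sY}g)-H(g)$ extends holomorphically to $|s|<2\delta$, with norm at most $1$.

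Indeed, this function equals $H(e^{sY}k)$, where $k$ is the $K$-component of $g$. So $(*)$ follows from analyticity and compactness.

**The test functions.** Choose a unit vector $Y_\alpha\in\mathfrak g_{-\alpha}$ for each simple root $\alpha$. Choose a homomorphism $\chi:\bar N\to\mathbb R$ with $d\chi(Y_\alpha)=1$ for each of them.

Every $x\in X_R$ has the form $go$ with $g=\bar n_1e^{H_1}$, where $|H_1|\le R$ and $\bar n_1$ lies in a compact set depending on $R$. Choose $\tau$ so large that $|\operatorname{Ad}(a_\tau\bar n_1)Y_\alpha|\le1$ for all these $\bar n_1$ and all simple $\alpha$. Put
$$\nu_L(\bar n)=\exp\Big(iL\chi(\bar n)-q\rho(H(a_\tau\bar n))+(\rho-\lambda)(H(\bar n))\Big).$$
Since $|H(a_\tau\bar n)-H(\bar n)|\le\kappa\tau$, we can fix $q$ so large that $\nu_L$ is bounded. Its modulus is positive and independent of $L$.

**Upper bound.** We have
$$P_\lambda\nu_L(go)=\int_{\bar N}\exp\Big(iL\chi(\bar n)-q\rho(H(a_\tau\bar n))-(\lambda+\rho)(H(g^{-1}\bar n))\Big)\,d\bar n.\tag{13}$$
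As $H_0$ is dominant, $\langle H_0,\cdot\rangle=\sum c_\alpha\alpha$ with $c_\alpha\ge0$, the sum being over simple roots. Evaluating at $H_0$ gives $\sum c_\alpha=\kappa^2$. Since $\langle H_0,H_1\rangle\le\kappa R$, some simple root satisfies $\alpha(H_1)\le R/\kappa$. For $Y=\operatorname{Ad}(\bar n_1)Y_\alpha$ we then have
$$d\chi(Y)=1,\qquad|\operatorname{Ad}(a_\tau)Y|\le1,\qquad|\operatorname{Ad}(g^{-1})Y|=e^{\alpha(H_1)}\le e^{R/\kappa}.$$

Substitute $e^{sY}\bar n$ for $\bar n$ in (13). For real $s$ the integral is unchanged. By $(*)$, the integrand extends holomorphically to $|s|<2\delta e^{-R/\kappa}$. There its modulus is at most $C_Re^{-L\operatorname{Im}s}$ times its modulus at $s=0$. The integral is therefore holomorphic in $s$, and hence constant. Taking $s=i\delta e^{-R/\kappa}$ gives
$$\|P_\lambda\nu_L\|_{X_R}\le C_R\exp(-\delta Le^{-R/\kappa}).\tag{14}$$

**Lower bound.** Fix a nonzero $\vartheta\ge0$ in $C_c^\infty(\bar N)$, independent of $R$. Let $C_0$ be the maximum of $|d\chi|$ on its support, in the metric of $B$.

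The function $\psi_L=\vartheta\overline{\nu_L}$ is $e^{-iL\chi}$ times a smooth amplitude $\psi_0$ independent of $L$. Hence, for each $j$,
$$\|\Delta_K^j\psi_L\|\le(C_0L)^{2j}\|\psi_0\|+O(L^{2j-1}).$$
It follows that $\limsup_L\|\psi_L-\Pi_{2C_0L}\psi_L\|\le4^{-j}\|\psi_0\|$ for every $j$. So this limit is zero.

The integral $\int_B\nu_L\psi_L\,db$ is a positive constant, and $\|\nu_L\|$ and $\|\psi_L\|$ are constant. Therefore $\|\Pi_{2C_0L}\nu_L\|\ge c_R>0$ for large $L$, and
$$[\nu_L]_\varepsilon\ge c_Re^{-2C_0\varepsilon L}.$$
Comparing with (12) and (14) as $L\to\infty$ gives $\varepsilon\ge\frac{\delta}{2C_0}e^{-R/\kappa}$. ∎

## 6. Proof of Theorem C

For a compact set $Z$, let $\mathcal O(Z)$ denote the germs of holomorphic functions near $Z$. An analytic functional on $\Omega\times B$ is a continuous linear form on $\mathcal O(\Omega\times B)$, where $B$ is embedded in a complexification.

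Analyticity on $B$ is equivalent to exponential decay of Fourier series. Such a functional is therefore the same as a linear form $\nu$ on $\mathcal O(\Omega)\otimes\mathcal B$ satisfying
$$|\nu(\Phi)|\le C_{U,\varepsilon}\,e^{\varepsilon L}\sup_{\lambda\in U}\|\Phi(\lambda)\|\tag{15}$$
for all open $U\supset\Omega$, all $\varepsilon>0$ and $L\ge1$, and all holomorphic $\Phi:U\to\mathcal B_L$.

Applying $q(\mathbf D)$ to $P\nu$ multiplies the kernel by $q(\pi(\lambda))$. So $P\nu\in\mathcal E(\Sigma)$.

We shall use the standard fact that, for open $V\subset\mathbb C^\ell$, a $W$-invariant holomorphic function on $\pi^{-1}(V)$ is a holomorphic function of $z=\pi(\lambda)\in V$.

### Step 1. Functional calculus

Let $f\in\mathcal E(\Sigma)$. By elliptic estimates, the inequalities defining $\mathcal E(\Sigma)$ hold in every $C^j$ norm on balls. By the Oka–Weil theorem, $q\mapsto q(\mathbf D)f$ extends to $h\mapsto h(\mathbf D)f$ for $h\in\mathcal O(\Sigma)$, with bounds of the same form. Define a linear form on $\mathcal O(\Sigma)\otimes\mathcal H$ by
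$$\tau_f(h\otimes u)=J(h(\mathbf D)f)(u).$$

For any compact set $\Sigma'$, every $f\in\mathcal E(\Sigma')$ is real analytic. Indeed, $\sum_j(-1)^jy^{2j}\Delta^jf(x)/(2j)!$ converges to a harmonic function on $X\times\mathbb R$. So, by (F1), $\tau_f$ determines $f$. Also
$$\tau_{P\nu}(\Theta)=\nu\big(\lambda\mapsto Q_\lambda\Theta(\pi(\lambda))\big).\tag{16}$$
This holds for polynomial $\Theta$ by differentiation, and in general by approximation.

Let $V\supset\Sigma$ be bounded and open. We claim that there are $g_z\in C^\infty(X)$, $z\in V$, such that for all bounded holomorphic $h$ on $V$,
$$h(\mathbf D)f=\int_Vh(z)g_z\,dz,\qquad\int_V\|g_z\|_{C^j(X_R)}\,dz<\infty\quad\text{for all }j,R.\tag{17}$$
Here $dz$ is Lebesgue measure.

To see this, let $\mathsf k_z=\mathsf k(\cdot,z)$ be the Bergman kernel of $V$, and put $g_z=\mathsf k_z(\mathbf D)f$. Choose open sets $\Sigma\subset V'\Subset V''\Subset V$. The mean value inequality gives
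$$\int_V\sup_{V'}|\mathsf k_z|^2\,dz\le C\int_{V''}\mathsf k(\zeta,\zeta)\,d\zeta<\infty.$$
Now (17) follows from the reproducing formula $h=\int_Vh(z)\mathsf k_z\,dz$.

### Step 2. Replacing $g_z$ by eigenfunctions

Fix $L$. For $z=\pi(\lambda)$, let $\Psi_z:\mathcal H_L^*\to\Pi_L\mathcal E_\lambda\subset C^\infty(X)$ be the inverse of $J$. It exists for every $z$, because every fibre of $\pi$ contains a simple point.

By (4), $\Psi_{\pi(\lambda)}$ is $P_\lambda$ composed with the inverse transpose of $Q_\lambda$ when $\lambda$ is simple. So it is holomorphic near simple points. By $W$-invariance, $\Psi_z$ is entire in $z$.

Put $f_z=\Psi_z(Jg_z|_{\mathcal H_L})$. Then, for bounded holomorphic $h$ on $V$,
$$\int_Vh(z)f_z\,dz=\int_Vh(z)\,\Pi_Lg_z\,dz.\tag{18}$$
Indeed, both sides lie in $\Pi_L\mathcal E(\overline V)$, so they are real analytic. Let $u\in\mathcal H_L$ and let $q$ be a polynomial. Applying $u\,q(\mathbf D)$ at $e$ gives $\int_Vq(z)h(z)Jg_z(u)\,dz$ on both sides. On the left this is because $f_z$ is an eigenfunction, and on the right it follows from (17). The other $K$-types of $\mathcal H$ give zero on both sides. So (F1) proves (18).

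### Step 3. The boundary functional

Apply Proposition 1 to a bounded neighbourhood of $\pi^{-1}(\Sigma)$. We claim that there is $\eta\in\mathcal O(\pi^{-1}(\Sigma))$, vanishing near $\pi^{-1}(\Sigma)\setminus\Omega$, with
$$\sum_{w\in W}(\eta\beta)(w\lambda)=1.\tag{19}$$

Let $1_\Omega$ be the germ equal to $1$ near $\Omega$ and to $0$ near the rest of $\pi^{-1}(\Sigma)$. For polynomials $q$, the sums $\sum_w(1_\Omega q\beta)(w\lambda)$ define elements of $\mathcal O(\Sigma)$. These have no common zero on $\Sigma$: take $q=1$ at a simple point of $\Omega$ in the given fibre, and $q=0$ at the other points of that fibre. Since $\Sigma$ has a basis of Stein neighbourhoods, Cartan's Theorem B shows that finitely many of them generate the unit ideal. This gives $\eta$.

Let $U\supset\Omega$ be open. Choose $V$ so small that, on $\pi^{-1}(V)$, the function $\eta$ is bounded, (19) holds, and Proposition 1 applies. We also require $\pi^{-1}(V)$ to be the disjoint union of an open subset of $U$ and an open set on which $\eta=0$.

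Let $\Phi:U\to\mathcal B_L$ be bounded and holomorphic, and let $t\ge1$. Define linear forms $\sigma_z$ on the finite-dimensional space $\mathcal V_L^r$ by
$$\sigma_{\pi(\lambda)}(y)=\sum_{w\in W}\eta(w\lambda)\int_B\Phi(w\lambda)\,S_{w\lambda}y\,db.$$
They are holomorphic in $z\in V$, and
$$\|\sigma_z\|\le C_U\exp(Ct+CLe^{-t})\sup_U\|\Phi\|.\tag{20}$$

Put $\Theta_\Phi(z)=\sigma_z\circ\operatorname{Tr}_t\circ\,\Psi_z$. This is a bounded holomorphic function on $V$ with values in $\mathcal H_L^{**}=\mathcal H_L$. By (F2), the fibres consisting only of simple points are dense. On those fibres, (4), (5) and Proposition 1 give
$$\Theta_\Phi(\pi(\lambda))=\sum_{w\in W}(\eta\beta)(w\lambda)\,Q_{w\lambda}^{-1}\Phi(w\lambda).\tag{21}$$
So the germ $\Theta_\Phi$ depends only on the germ $\Phi$, and not on $t$, $L$ or $V$. Define
$$\nu(\Phi)=\tau_f(\Theta_\Phi).$$

By (17), and by (18) applied to the coordinates of $\sigma_z$,
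$$\nu(\Phi)=\int_VJg_z(\Theta_\Phi(z))\,dz=\int_V\sigma_z(\operatorname{Tr}_tf_z)\,dz=\int_V\sigma_z(\Pi_L\operatorname{Tr}_tg_z)\,dz.$$
The integral $\int_V\|\operatorname{Tr}_tg_z\|\,dz$ is finite and independent of $L$. Choosing $t$ with $Ce^{-t}\le\varepsilon$ in (20) proves (15). So $\nu$ is an analytic functional.

If $\Phi(\lambda)=Q_\lambda\Theta(\pi(\lambda))$, then $\Theta_\Phi=\Theta$ by (19) and (21). By (16), $\tau_{P\nu}=\tau_f$. Hence $P\nu=f$.

### Step 4. Uniqueness

Suppose that $\pi|_\Omega$ is injective and that all points of $\Omega$ are regular. Then all points of $\Omega$ are simple, and $\pi$ maps a neighbourhood of $\Omega$ biholomorphically onto a neighbourhood of $\Sigma$. Every $\Phi\in\mathcal O(\Omega)\otimes\mathcal B$ therefore has the form $Q_\lambda\Theta(\pi(\lambda))$. By (16), $P\nu$ determines $\nu$.

Otherwise, some nonzero functional on $\mathcal O(\Omega)$ annihilates all $W$-invariant entire functions. If two distinct points of $\Omega$ are conjugate, take the difference of the evaluations at them. If $w\ne1$ fixes a point of $\Omega$, take the derivative there in a direction $w\zeta-\zeta\ne0$. The tensor product of this functional with $db$ is annihilated by $P$, since $\varphi_{w\lambda}=\varphi_\lambda$. ∎

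## 7. Proof of Theorem D

**(i)** By Cauchy's estimates, (1) is equivalent to $f\in\mathcal E(\{\pi(\lambda)\})$. Likewise, the formula $\nu_m(\psi)=\nu((\,\cdot-\lambda)^m\otimes\psi)$ identifies the analytic functionals on $\{\lambda\}\times B$ with the families $(\nu_m)$ allowed in (2). Taylor expansion of the kernel at $\lambda$ turns $P\nu$ into the series (2), which converges in $C^\infty(X)$. Now apply Theorem C with $\Omega=\{\lambda\}$.

**(ii)** Use the generator $D=\Delta+\frac14$, so that $\pi(s)=s^2$. The families in (2) with only even indices form a Fréchet space, with norms $\sup_jr^{-j}[\nu_{2j}]_\varepsilon$ for $r,\varepsilon>0$. The space $\mathcal E(\{0\})$ is a Fréchet space with norms $\sup_jr^{-j}\|D^jf\|_{X_R}$. The map $P$ between these spaces is continuous.

It is also injective. For even $\nu$, we may replace $Q_s$ in (16) by $\frac12(Q_s+Q_{-s})$. On each $\mathcal H_L$, this is a holomorphic function of $s^2$ that is invertible near $0$. So $P\nu$ determines $\nu$ on all even test functions.

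Suppose that this map is onto. By the open mapping theorem there are $C,r,R$ such that
$$[\nu_0]_1\le C\sup_{j\ge0}r^{-j}\|D^jP\nu\|_{X_R}\qquad\text{for all even }\nu.\tag{22}$$

For $n\ge1$, consider the entire function of $z$
$$E_n(z,x)=\int_{|b|=1}\cosh\big(\sqrt z\,A(x,b)\big)\,e^{A(x,b)/2}\,b^n\,db.$$
It satisfies $DE_n=zE_n$ and has rotation type $n$. The radial equation for this type has exponents $\pm n$ at the origin. So such an eigenfunction is determined by the coefficient of $x^n$ in its Taylor series at $x=0$. Expanding
$$P(x,b)=\frac{1-|x|^2}{(1-x\bar b)(1-\bar xb)}$$
shows that, for $z=s^2$, this coefficient is
$$\frac{(\frac12+s)_n+(\frac12-s)_n}{2\,n!},\qquad\text{where }(a)_n=a(a+1)\cdots(a+n-1).$$

For $s=iy$ with $y\geq 0$, the argument of $(\frac12+s)_n$ is $\sum_{j<n}\arctan\frac{y}{j+1/2}$. This is zero at $y=0$, and for each fixed $y>0$ it tends to infinity with $n$. For large $n$ it therefore equals $\pi/2$ at some $y$ with $y^2\le r/2$. Fix such $n$ and $y$, and put $z_0=-y^2$. Then $E_n(z_0,\cdot)=0$.

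For an integer $q\ge0$, let $\nu^{(q)}$ have coefficients $\nu_{2j}=z_0^j\,b^n\,db$ for $j\le q$, and all other coefficients zero. Then $D^jP\nu^{(q)}$ is the Taylor polynomial of degree $q$ of $z\mapsto z^jE_n(z,\cdot)$, evaluated at $z_0$. This function vanishes at $z_0$, so Cauchy's estimate for the remainder, on the circle $|z|=r$, gives
$$\|D^jP\nu^{(q)}\|_{X_R}\le C'r^j2^{-q},$$
with $C'$ independent of $j$ and $q$.

As $q\to\infty$, the right side of (22) tends to zero. Its left side is the positive constant $[b^n\,db]_1$. This is a contradiction. ∎
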